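\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\hhh}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\hh}{\mathcal H}
\newcommand{\dd}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\state}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\title{\bf SPECTRAL ACTION WITHOUT MASS RELATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Higgs sector of the $M_1(\cc)\op M_2(\cc)\op M_3(\cc)$ model of Sch\"ucker and Zouzou is unique. Take any finite algebra, any chiral fermions obeying Poincar\'e duality and any central extension of the spin lift. Suppose that the spectral action imposes no relation on masses and mixings, that colour is unbroken, and that massless fermions are neutral and fill no multiplet. Then the only non-Abelian factor that can be broken is a single $SU(2)$. It is broken by one doublet, and the fermions come in standard families.
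\end{abstract}

\noindent PACS-92: 11.15 Gauge field theories\\
MSC-91: 81T13 Yang-Mills and other gauge theories

\section{Introduction}

The spectral action turns an almost commutative geometry into a Yang-Mills-Higgs model coupled to gravity \cite{grav}. The fermion masses are read from the minimum of the Higgs potential and need not be those put into the Dirac operator \cite{pot}. Sch\"ucker and Zouzou \cite{sz} studied this for the algebra $\cc\op M_2(\cc)\op M_3(\cc)$, with the observed fermions as input. Lifting all unitaries gives two Higgs doublets and the relation $m_t=m_b$. A well chosen central extension \cite{ls} of the spin lift gives one doublet, arbitrary masses and no anomalies. Here we prove a converse, valid for every algebra, Hilbert space and extension. For their algebra it turns the lift and the chiral multiplets into output.

The closest earlier results are the classifications of irreducible triples with up to three summands \cite{iss,sch}, with four \cite{four} and, in $KO$-dimension six, with six \cite{six}. They proceed diagram by diagram, and irreducibility confines them to one generation. We take from them the requirements of unbroken colour and of neutral massless fermions. We drop irreducibility and the bound on the number of summands. The price is one hypothesis that they do not make, the absence of relations. We also answer a conjecture \cite{iss,sch} on five and more summands. Other hypotheses that select the algebra or the multiplicities of the standard model are studied in \cite{why}.

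\section{Relations among fermion masses}

\subsection{Diagrams, lifts and ground states}

We consider finite, even, real spectral triples with algebra
\begin{equation}
\A=\bigoplus_{i=1}^N M_{n_i}(\mathbb K_i),\qquad \mathbb K_i=\rr,\ \cc\ {\rm or}\ \hhh .
\end{equation}
As in \cite{sz,iss} they are orientable, satisfy Poincar\'e duality and have no Majorana masses ($S^0$-reality). We may therefore work on the particle space $\hh_L\op\hh_R$. We recall the structure of these triples \cite{kps,iss}.

A {\it label} $\alpha$ is an irreducible representation of $\A$ on a complex space $V_\alpha$. A complex summand has two labels, $\alpha$ and $\bar\alpha$. A real or quaternionic summand has one, which commutes with an anti-unitary $j$, $j^2=\pm1$. The particle space is a direct sum of multiplets or {\it vertices} $(\alpha,\gamma)=V_\alpha\ot V_\gamma$, repetitions allowed. A unitary $u\in U(\A)$ acts on a vertex by
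\begin{equation}
L(u)=\rho(u)J\rho(u)J^{-1}=\alpha(u)\ot\gamma(u).
\end{equation}
By orientability each vertex has a chirality $\chi=\pm1$, which depends only on its pair of labels.

By the first order axiom the mass matrix consists of blocks attached to {\it arrows}. A horizontal arrow runs from a right-handed vertex $(\beta,\gamma)$ to a left-handed vertex $(\alpha,\gamma)$. Its block is $M\ot1$, with arbitrary $M\in\Hom(V_\beta,V_\alpha)$. We call $\alpha$ and $\beta$ its {\it ends} and $\gamma$ its {\it colour}. Note that $\alpha\ne\beta$. Vertical arrows are defined in the same way with the two factors exchanged.

Let $\nu_{ik}$ be the sum of the chiralities of the vertices with first label in summand $i$ and second label in summand $k$. Up to a rescaling of rows and columns, the intersection form is $\nu\pm\nu^T$. The upper sign holds in $KO$-dimension zero and the lower one in $KO$-dimension six. Poincar\'e duality means
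\begin{equation}
\det(\nu\pm\nu^T)\ne0.\label{pd}
\end{equation}
Our proofs work for either sign. Our examples have the upper one.

We fix a Krajewski diagram, that is the vertices and any set of arrows between them. Let $E$ be the real vector space of the self-adjoint Dirac operators with blocks on these arrows, with scalar product $\tr(\dd\dd')$.

Let $G_i$ be the commutator subgroup of the connected unitary group of summand $i$. It is trivial for $\rr$, $\cc$ and $M_2(\rr)$. We call these summands and their labels {\it small}. The others are {\it large}, and $G_i$ is then $SU(n)$, $Sp(n)$, or $SO(n)$ with $n\ge3$. A centrally extended lift \cite{ls,sz} evaluates $L$ after multiplying the unitary in each complex summand by rational powers of determinants. We only need the following property of the group $G$ of unitaries so obtained:
\begin{equation}
G\ \hbox{is compact and connected, and}\quad \prod_iG_i\subset G\subset U(\A).\label{lift}
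\end{equation}
We allow any such $G$. It acts orthogonally on $E$, arrow by arrow, through $u\cdot\dd=L(u)\dd L(u)^{-1}$. We write $E=E_0\op E_1$ and $\dd=\dd_0+\dd_1$, where $E_0$ consists of the gauge invariant operators and $E_1$ is its orthogonal complement.

Let $\R$ be the real span of the operators by which $G$ acts on $E$. It is an algebra, closed under transposition, and it contains the average over any closed subgroup. The fluctuations of $\dd$ are the finite sums $\sum r_k\,u_k\cdot\dd$ with real $r_k$, $\sum r_k=1$. They form the affine space $\dd_0+\R\dd_1$, and $\R\dd_1$ is the {\it Higgs representation}. On this space the spectral action induces the potential
\begin{equation}
V(\Phi)=\lambda\tr\Phi^4-{\textstyle\frac12}\mu^2\tr\Phi^2 .
\end{equation}
We call $\Phi\in E$ a {\it ground state} if, for some positive $\lambda$ and $\mu^2$, it minimizes $V$ among its own fluctuations. A fluctuation of a fluctuation is a fluctuation, so every minimum obtained from any initial Dirac operator is a ground state. This remains true if one omits the condition $\sum r_k=1$, as is done in \cite{iss,sch}.

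\subsection{One Higgs multiplet}

Let $\Phi$ be a ground state and $K\subset G$ its stabilizer, the little group. The space $E^K$ of $K$-invariant Dirac operators contains all masses and mixings that the diagram and the unbroken symmetry permit. In the standard model its coordinates are the entries of $M_u$, $M_d$ and $M_e$. Put
\begin{equation}
f(\dd)=\frac{\tr\dd^4}{(\tr\dd^2)^2}.
\end{equation}

\state{Definition}{The ground state $\Phi$ is {\rm free} if

(a) no non-zero real polynomial on $E^K$ vanishes on all ground states lying in $E^K$,

(b) $f$ takes at least two values on $E_1^K\setminus\{0\}$.}

Condition (a) says that the minimization imposes no algebraic relation on masses and mixings. It holds if the ground states fill a subset of $E^K$ of positive measure. It is thus a weak form of the property stressed in \cite{sz}, that the minimum returns the initial Dirac operator. Condition (b) excludes a fixed sum rule $\sum m^4\propto(\sum m^2)^2$ for the masses generated by the Higgs, and with it the models that only admit one such mass. It holds as soon as $\Phi_1$ is non-zero on two arrows without a common vertex, say a quark and a lepton: rescale one of the two blocks.

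\state{Proposition 1}{Let $G$ be any closed subgroup of $U(\A)$ and let $\Phi$ be free. Then the Higgs representation $W=\R\Phi_1$ is irreducible over $\rr$. Every non-zero $v\in E_1^K$ has stabilizer $K$ and generates a copy of $W$.}

At a ground state $\dd$ the potential is stationary along $T\dd_1$ for every $T\in\R$, so that $4\lambda\tr(\dd^3\,T\dd_1)=\mu^2\tr(\dd_1\,T\dd_1)$. We eliminate $\mu^2/\lambda$ with the same equation for $T=1$:
\begin{equation}
\tr(\dd^3\,T\dd_1)\,\tr(\dd_1^2)=\tr(\dd^3\dd_1)\,\tr(\dd_1\,T\dd_1).
\end{equation}
By (a) this polynomial identity holds on all of $E^K$. For $\dd_0=0$ it reads
\begin{equation}
df_\dd(T\dd)=0,\qquad \dd\in E_1^K\setminus\{0\},\quad T\in\R.\label{stat}
\end{equation}

The orthogonal projector $P$ on $E_1^K$ is the average over $K$ minus the average over $G$, so it lies in $\R$. Suppose that a symmetric element $S=PSP$ of $\R$ is not a multiple of $P$. Let $\pi$ be the projector on one of its eigenspaces in $E_1^K$. It is a polynomial in $S$ and $P$, hence in $\R$, and $0\ne\pi\ne P$. Take non-zero $\dd'\in\pi E$ and $\dd''\in(P-\pi)E$. By (\ref{stat}) with $T=\pi$, the value $f(s\dd'+\dd'')$ does not depend on $s>0$. As $f$ is scale invariant, the limits $s\to\infty$ and $s\to0$ give
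\begin{equation}
f(\dd')=f(\dd'+\dd'')=f(\dd'').
\end{equation}
Since $\dd'$ and $\dd''$ are arbitrary, $f$ is constant, against (b).

Therefore $PT^tTP=c(T)P$ for all $T\in\R$, with a number $c(T)$. In other words
\begin{equation}
\|Tv\|^2=c(T)\,\|v\|^2,\qquad v\in E_1^K .
\end{equation}
For non-zero $v,v'\in E_1^K$ the map $Tv\mapsto Tv'$ is then well defined, and it is an equivalence of $\R v$ with $\R v'$. In particular $v$ and $v'$ have the same stabilizer. We may take $v'=\Phi_1$, whose stabilizer is $K$. Indeed $\Phi_1=0$ would give $K=G$ and $E_1^K=0$, against (b).

Finally let $W'\ne0$ be an invariant subspace of $W$. The orthogonal projection of $\Phi_1$ on $W'$ lies in $E_1^K$ and generates $W'$. Hence $\dim W'=\dim W$, which proves the proposition.

\medskip

In the other direction, {\it if $\R\dd_1$ is a single doublet of a subgroup $SU(2)$ of $G$, then $\dd$ is a ground state.} Indeed $SU(2)$ is transitive on the spheres of the doublet, so it suffices to minimize the even polynomial
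\begin{equation}
V(\dd_0+t\dd_1)=\lambda(At^4+Bt^2)-{\textstyle\frac12}\mu^2t^2\tr\dd_1^2+V(\dd_0).\label{conv}
\end{equation}
Here $A=\tr\dd_1^4>0$, and $B=4\tr(\dd_0^2\dd_1^2)+2\tr[(\dd_0\dd_1)^2]\ge0$ by the Cauchy-Schwarz inequality. The minimum is at $t=1$ for $\mu^2/\lambda=(4A+2B)/\tr\dd_1^2$.

\section{Spin lifts without mass relations}

We call an arrow {\it active} if $\Phi$ has a non-zero block on it. We call summand $i$ and its labels {\it weak} if $G_i\not\subset K$. Weak summands are large. We write $K^e$ for the identity component of $K$, and
\begin{equation}
F=\hh_L\op\overline{\hh_R}
\end{equation}
for the representation of $G$ on all left-handed Weyl fermions. The model is {\it chiral} if $F$ is not equivalent to $\bar F$. Two models agree {\it up to vector-like terms} if they have the same $F-\bar F$ in the representation ring.

\state{Theorem}{Take any triple as in section 2.1, any lift (\ref{lift}) and a ground state $\Phi$ such that

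(i) $\Phi$ is free,

(ii) every vertex lies on an active arrow, and no active arrow has a weak colour,

(iii) massless fermions are neutral: $K^e$ acts trivially on $\ker\Phi$,

(iv) the model is chiral and at least one summand is weak.

\noindent Then exactly one summand is weak, and it is $M_2(\cc)$ or $\hhh$. The Higgs representation $W$ is one doublet of its $SU(2)$ and a singlet of all other $G_i$. The little group is isomorphic to $G/SU(2)$. Up to vector-like terms the fermions are
\begin{equation}
\hh_L=W\ot C,\qquad \hh_R=C\op(\delta\ot C),\qquad \delta=\det W,\label{fam}
\end{equation}
with a representation $C$ of $G/SU(2)$. The mixed gravitational anomaly vanishes. The Yang-Mills anomaly vanishes if and only if $G$ acts on $W\ot C$ with determinant one.}

Condition (ii) is part of the dynamical non-degeneracy of \cite{iss}, and (iii) comes from \cite{sch}. Anomaly cancellation is not assumed. The proof occupies the next three subsections.

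\subsection{Poincar\'e duality}

By (ii) a vertex has at most one weak label. If it has one, this label is an end of every active arrow at the vertex, and the other label is the colour of these arrows. Let $G_w$ be the product of the weak $G_i$.

\state{Lemma 1}{Under (ii) and (iii) the group $K\cap G_w$ is finite.}

The mechanism is the one by which Poincar\'e duality calls for a massless fermion in the standard model \cite{schelp,sz}. Let $Q$ be the identity component of $K\cap G_w$. Let $V'_\alpha\subset V_\alpha$ be the orthogonal complement of the $Q$-invariant vectors. Its dimension $d_i$ depends only on the summand $i$ of $\alpha$, and vanishes unless $i$ is weak.

Fix a label $\gamma$ that is not weak. Let $\hh'$ be the sum of the spaces $V'_\alpha\ot V_\gamma$ over all vertices with second label $\gamma$. The vertices that contribute have a weak first label, so their active arrows are horizontal. As $\Phi$ commutes with $Q$, it preserves $\hh'$. By (iii) it is invertible there. It also anticommutes with $\chi$, so the trace of $\chi$ on $\hh'$ is zero. Summing over the labels $\gamma$ of a summand $k$ we get
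\begin{equation}
\sum_id_i\,\nu_{ik}=0 .
\end{equation}
For weak $k$ this equation holds too, because no vertex has two weak labels. Exchanging the two factors gives $\sum_id_i\,\nu_{ki}=0$. By (\ref{pd}) all $d_i$ vanish. So $Q$ acts trivially in every irreducible representation of $\A$, and $Q=\{1\}$.

\subsection{The weak algebra}

By Proposition 1 we may compute $K$ from any non-zero element of $E^K_1$. The next lemma provides convenient ones for real and quaternionic summands. We call a subspace $U\subset V_\alpha$ {\it real} if $jU=U$, and {\it isotropic} if $jU\perp U$.

\state{Lemma 2}{Let $\alpha$ be a real or quaternionic label. Every irreducible representation $\sigma$ of $K$ that occurs in $V_\alpha$ occurs on a real or on an isotropic subspace.}

Indeed $j$ maps the isotypic component of $\sigma$ to that of $\bar\sigma$. If the two differ, they are orthogonal. If they coincide and the multiplicity is one, the component is real. Otherwise take two independent intertwiners $\iota_1,\iota_2$ of $\sigma$ into $V_\alpha$ and put $\iota=s\iota_1+t\iota_2$. By Schur's lemma the invariant bilinear form $\langle j\iota x,\iota y\rangle$ is a fixed form times a homogeneous quadratic polynomial in $(s,t)\in\cc^2$. At a non-trivial zero of this polynomial the range of $\iota$ is isotropic.

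\medskip

Now choose an arrow on which $\Phi_1$ is non-zero, with ends $\alpha,\beta$ and colour $\gamma$. This block of $\Phi_1$ has stabilizer $K$, so only the summands of $\alpha$ and $\beta$ can be weak. By (iv) one of them is. There are three cases.

\medskip\noindent{\bf Case A: both ends belong to the same summand.}
This summand is $M_n(\cc)$, $n\ge2$, with $\beta=\bar\alpha$, and $G$ acts by $M\mapsto\alpha(u)M\alpha(u)^T$. Transposition commutes with this action. So the arrow carries a non-zero $v\in E_1^K$ that is symmetric or antisymmetric. An antisymmetric matrix is fixed by a subgroup $SU(2)$ of $SU(n)$, as its normal form shows. This contradicts Lemma 1.

Let $v$ be symmetric. The partial isometry in its polar decomposition is again symmetric and in $E^K_1$, and we use it instead of $v$. By Takagi's factorization $v=\diag(1_k,0)$ in a suitable orthonormal basis. Then $K$ contains $SO(k)\times SU(n-k)$, and Lemma 1 leaves $k=1$, $n=2$.

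The $SU(2)$ orbit of $v=\diag(1,0)$ spans over $\rr$ all complex symmetric matrices, that is two real triplets. Since $W$ is irreducible, $\alpha(G)$ is not $SU(2)$ but $U(2)$. Hence $\alpha(K^e)$ consists of all matrices $\diag(1,e^{i\theta})$. No block of $\Phi$ has isospin $\frac12$, so an active arrow with one of the ends $\alpha,\bar\alpha$ has both. Its block is $K$-invariant and thus a multiple of $\diag(1,0)$. Consequently the states $e_2\ot V_\gamma$ are massless at both vertices of our arrow. There $K^e$ acts by $e^{i\theta}\gamma$ and by $e^{-i\theta}\gamma$. These cannot both be trivial, against (iii). Case A is impossible.

\medskip\noindent{\bf Case B: the ends are large and belong to different summands $i$ and $i'$.}
Neither $G_i$ nor $G_{i'}$ fixes a non-zero element of $\Hom(V_\beta,V_\alpha)$. So both summands are weak, and every $K$-intertwiner on this arrow lies in $E_1^K$. We take for $v$ a partial isometry that intertwines two $K$-irreducible subspaces $U_\beta\subset V_\beta$ and $U_\alpha\subset V_\alpha$, of dimension $k$. For real or quaternionic labels we choose them according to Lemma 2.

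Let $k=1$. The stabilizer of the line $U_\alpha$ in $G_i$ has positive dimension. It contains a $U(1)$ if the summand is complex or the line isotropic, and it contains $SO(n-1)$, $n\ge3$, if the line is real. The same holds for $U_\beta$. The product of the two stabilizers has dimension at least two and acts on $v$ by a character. The kernel of this character is infinite, against Lemma 1.

Let $k\ge2$. Put $\Gamma_\alpha=SU(U_\alpha)$ if the summand is complex or $U_\alpha$ is isotropic. If $U_\alpha$ is real, let $\Gamma_\alpha$ be the subgroup of $SU(U_\alpha)$ commuting with $j$, which is $SO(k)$ or $Sp(k/2)$. In all cases $\Gamma_\alpha$ is infinite. Every $g\in\Gamma_\alpha$ extends to an element of $G_i$, as $g\op jgj^{-1}\op1$ in the isotropic case and as $g\op1$ otherwise. Define $\Gamma_\beta$ likewise, and identify $U_\beta$ with $U_\alpha$ through $v$. If both subspaces are real, the two anti-unitaries commute with the same irreducible action of $K$. They then differ by a phase, and $\Gamma_\alpha=\Gamma_\beta$. Otherwise one of the two groups is all of $SU(k)$. So $\Gamma_\alpha\cap\Gamma_\beta$ is infinite. The two extensions of any of its elements together fix $v$, against Lemma 1. Case B is impossible.

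\medskip\noindent{\bf Case C: one end is large and the other small.}
Passing to the adjoint block if necessary, we let $\alpha$ be the large end. Its summand $i$ is the only weak one. As $G$ is connected, $V_\beta$ is a sum of characters. So we may take $v\in V_\alpha\ot\kappa$ with a character $\kappa$ of $G$. For a real summand we take $v$ on a real or an isotropic line. The stabilizer of $v$ in $G_i$ is
\begin{center}
\begin{tabular}{c|c|c|c}
$M_n(\cc)$&$M_n(\hhh)$&$M_n(\rr)$, real line&$M_n(\rr)$, isotropic line\\ \hline
$SU(n-1)$&$Sp(n-1)$&$SO(n-1)$&$SO(n-2)$
\end{tabular}
\end{center}
Lemma 1 leaves $M_2(\cc)$, $\hhh$, and $M_3(\rr)$ with isotropic $v$. In the first two cases $G_i=SU(2)$ is simply transitive on the vectors of length $\|v\|$. In the third, $G_i=SO(3)$ is simply transitive on the isotropic vectors of this length. These sets are stable under $G$, hence
\begin{equation}
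K\longrightarrow G/G_i\quad\hbox{is an isomorphism.}\label{iso}
\end{equation}
In particular $K$ is connected. The mass matrix is a $K$-intertwiner from $\hh_R$ to $\hh_L$, and by (iii) $K$ acts trivially on its kernel and cokernel. Therefore
\begin{equation}
F|_K\cong\bar F|_K.\label{vec}
\end{equation}

It remains to exclude $M_3(\rr)$. Let $\xi\in\rr^3$ be a unit vector orthogonal to the real and imaginary parts of $v$. Then $K$ acts on $V_\alpha$ by rotations about $\xi$. Let $M$ be a block of $\Phi$, or the adjoint of a block, with values in $V_\alpha$. The operator $\xi\xi^*M$ defines an element of $E_1^K$ that is fixed by an $SO(2)\subset G_i$. By Proposition 1 and Lemma 1 it is zero. So at every vertex with labels $\alpha$ and $\gamma'$ the states $\xi\ot V_{\gamma'}$ are massless. By (iii) $\gamma'$ is trivial on $K$, and by (\ref{iso}) it is trivial on $G$. The triplets in $F$ are therefore self-conjugate. By (\ref{vec}) the sum of the $SO(3)$ singlets is self-conjugate under $K$, and by (\ref{iso}) also under $G$. The model is not chiral, against (iv).

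Thus the weak summand is $M_2(\cc)$ or $\hhh$, and $W\cong V_\alpha\ot\kappa$ is one doublet.

\subsection{Fermions and anomalies}

No vertex has two weak labels, so $F$ contains only doublets and singlets of $SU(2)$:
\begin{equation}
F=(W\ot C)\op S,
\end{equation}
with representations $C$ and $S$ of $G/SU(2)$. As $K$ fixes $v$, we have $W|_K=1\op\delta$. By (\ref{iso}) and (\ref{vec}), the representation $C\op(\delta\ot C)\op S$ of $G/SU(2)$ is self-conjugate. Hence
\begin{equation}
S-\bar S=(\bar C+\bar\delta\ot\bar C)-(C+\delta\ot C),
\end{equation}
which is (\ref{fam}).

The mixed and the Yang-Mills anomaly are $\tr_FX$ and $\tr_FX^3$, with $X$ in the Lie algebra of $G$. Both change sign under conjugation of $F$, so we may compute them from (\ref{fam}). Let $x_1,x_2$ be the eigenvalues of $X$ on $W$. An eigenvalue $z$ on $C$ contributes
\begin{equation}
(x_1+z)^k+(x_2+z)^k-z^k-(x_1+x_2+z)^k
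\end{equation}
to $\tr_FX^k$. This is zero for $k=1$ and equals $-3x_1x_2(x_1+x_2+2z)$ for $k=3$. Thus
\begin{equation}
\tr_FX=0,\qquad \tr_FX^3=-3\,{\det}_WX\ \tr_{W\ot C}X .
\end{equation}
The polynomial $\det_WX$ is not zero. So the anomaly vanishes if and only if $\tr_{W\ot C}X=0$ for all $X$. This completes the proof of the theorem. For the standard model the last condition is the classical one \cite{bim}, and its link with unimodularity was found in \cite{agm}.

\subsection{The $M_1(\cc)\op M_2(\cc)\op M_3(\cc)$ model revisited}

Under $K$ the three massive gauge bosons transform as $\rr\op\delta$, the tangent space of the sphere in $W$. So $\delta\ne1$ means that two of them are charged.

\state{Corollary}{Let $\A$ have three complex summands, one of them of size $p\ge3$. Take any Hilbert space and any anomaly free lift satisfying (i)--(iv), with $\delta\ne1$. Then
\[\A=\cc\op M_2(\cc)\op M_p(\cc)\owns(b,a,c).\]
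After conjugating $b$ or $c$ if necessary, there are integers $N_q>0$ and $N_\ell\ge0$ such that $G$ is the identity component of the group
\begin{equation}
\det a=1,\qquad(\det c)^{N_q}=b^{N_\ell}.\label{uni}
\end{equation}
Up to vector-like terms the fermions are $N_q$ quark families $(a\ot c)_L$, $(b\,c)_R$, $(\bar b\,c)_R$ and $N_\ell$ lepton families $(\bar b\,a)_L$, $(\bar b^2)_R$.}

By the theorem one summand is the weak $M_2(\cc)$, and by case C another one is small. This gives $\A$. The group $SU(p)$ is unbroken, and since $p\ge3$ it fixes no non-zero block with an end $c$ or $\bar c$. So a coloured vertex has exactly one such label, and $\Phi$ preserves this label and its position. By (iii) $\Phi$ is invertible on the coloured states. If all coloured vertices were weak singlets, the row and the column of $M_p(\cc)$ in $\nu$ would vanish. By (\ref{pd}) there is thus a coloured doublet. Let $\alpha\in\{a,\bar a\}$ be its weak label.

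Suppose that the character $\det\alpha$ of $G$ is not trivial. Then $\Hom(V_{\bar\alpha},V_\alpha)$ contains neither an invariant nor a doublet. So the blocks of $\Phi$ at our vertex are $K$-invariant vectors in $V_\alpha\ot b$ or in $V_\alpha\ot\bar b$. If one of these spaces contains a non-zero block, it is equivalent to $W$ or $\bar W$. Its invariant vectors then form a line, because $\delta\ne1$. No coloured state is massless, so the blocks must span $V_\alpha$. Hence both spaces occur, with different lines, and $b$ is not trivial. As $G$ is connected, the two determinants $b^{\pm2}\det\alpha$ are different. They are therefore $\delta$ and $\bar\delta$, and their product gives $(\det\alpha)^2=1$. On a connected group this is a contradiction.

So $\det a=1$ and $\bar a\cong a$. We may take $W=\bar b\,a$, with $\delta=\bar b^2\ne1$. The doublets available in $F$ are $a\ot c$, $\bar b\,a$ and their conjugates. Let $N_q$ and $N_\ell$ be the net numbers of the first two, made non-negative by conjugating $c$ or $b$. Formula (\ref{fam}) gives the stated families, and the anomaly condition gives the second equation in (\ref{uni}). If $N_q=0$, then $N_\ell=0$ and the model is not chiral. So $N_q>0$, and (\ref{uni}) leaves one $U(1)$. Since $b$ is not trivial, $G$ contains it. This proves the corollary.

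\medskip

Give $b$ hypercharge $\frac12$. The quark doublet then has hypercharge $N_\ell/(2pN_q)$. For $p=3$ the hydrogen atom is neutral exactly if $N_q=N_\ell$. In that case (\ref{uni}) reads $\det a=1$, $b=\det c$. This is the lift that \cite{sz} selects by economy, and we have the chiral fermions of the standard model.

\subsection{Any number of colour groups}

The hypotheses of the theorem do not bound $N$. The following models are close to those of \cite{col}. Take any integers $p_1,\dots,p_r\ge2$ and $N_0,\dots,N_r\ge1$, and
\begin{equation}
\A=M_2(\cc)\op\bigoplus_{k=1}^r\bigl(\cc\op M_{p_k}(\cc)\bigr)\owns(a,b_1,c_1,\dots,b_r,c_r).
\end{equation}
The vertices are $N_k$ copies of $(a,c_k)_L$, $(b_k,c_k)_R$, $(\bar b_k,c_k)_R$ and $N_0$ copies of $(a,\bar b_1)_L$, $(\bar b_1,\bar b_1)_R$. We admit all arrows. The chirality depends only on the unordered pair of summands, so the triple is orientable. With one variable $x,y_k,z_k$ for each of $a,b_k,c_k$, the quadratic form of $\nu$ is
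\begin{equation}
\sum_{k=1}^rN_k(2y_k-x)z_k+{\textstyle\frac14}N_0\left[(2y_1-x)^2-x^2\right],
\end{equation}
which is non-degenerate. We use the extension
\begin{equation}
a=w(\det w)^{-1/2},\qquad b_1=\dots=b_r=b=\prod_k(\det c_k)^{N_k/N_0},\qquad w\in U(2).
\end{equation}
Let $K$ be the subgroup $a=\diag(b,\bar b)$. A fluctuation multiplies all blocks of an element of $E^K$ by one quaternion, a real combination of matrices $a\diag(\bar b,b)$. By (\ref{conv}) every non-zero element of $E^K$ is a ground state. For a generic one only the $N_0$ neutrinos are massless, and they are neutral. So (i)--(iv) hold, and the determinant on the doublets is one. With $r=1$ we see that all positive $N_q$ and $N_\ell$ occur in the corollary.

\section{Lifting all unitaries}

Iochum, Sch\"ucker and Stephan \cite{iss} work with $G=U(\A)$. They conjectured that, with five or more summands, every irreducible and dynamically non-degenerate triple has mass relations; we follow the formulation in \cite[section 6]{sch}. The answer depends on whether relations that involve mixing angles are counted. If `without mass relations' means free, the statement is true, even for reducible triples.

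\state{Proposition 2}{Let $G=U(\A)$. If $\Phi$ is free and every vertex lies on an active arrow, then $N\le4$.}

If the ends of an arrow lie in different summands, the unitary $-1$ of either summand reverses the sign of its block. If the ends are $\alpha$ and $\bar\alpha$, the central unitary $i$ of their summand does. So $E_0=0$. By Proposition 1 every non-zero block of $\Phi$ generates a copy of $W$. Hence the summands of its ends are exactly those whose unitaries act non-trivially on $W$. They form a set $I$ with at most two elements, the same for all active arrows. Every vertex has a label from $I$, so $\nu_{ik}=0$ for $i,k\notin I$. The intersection form has rank at most four, and (\ref{pd}) gives $N\le4$.

\medskip

If only relations among mass ratios are counted, the statement is false. Take $\A=\cc^5$ with the diagram
\begin{equation}
(2,4)_R\to(1,4)_L,\qquad(3,5)_R\to(1,5)_L,\qquad(2,1)_R\to(1,1)_L\leftarrow(3,1)_R .
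\end{equation}
No further arrow is possible. The seven unordered pairs are distinct, so the triple is orientable. The quadratic form of $\nu$ is
\begin{equation}
(x_2-x_1)(x_4+x_1)+(x_3-x_1)(x_5+x_1)+x_1^2,
\end{equation}
which is non-degenerate. A proper subdiagram without isolated vertices omits a whole connected component, or else exactly one of $(2,1)$ and $(3,1)$. In both cases its form is a sum of at most two products of linear forms, and has rank at most four. So the triple is irreducible in the sense of \cite{iss}.

Let $M_1,\dots,M_4$ be the four blocks in the order shown. There are two independent complex scalars. One multiplies $M_1$ and $M_3$, the other $M_2$ and $M_4$. There is one massless fermion, and the three other squared masses obey
\begin{equation}
z_3=sz_1+tz_2,\qquad s=|M_3/M_1|^2,\quad t=|M_4/M_2|^2 .\label{plane}
\end{equation}
Up to a positive factor and an additive constant the potential is $\sum_k(z_k-h)^2$, with $h=\mu^2/4\lambda$.

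Now choose any $0<z_1<z_2<z_3$ such that $h:=\sum z_k^2/\sum z_k$ exceeds $z_2$. These points form an open cone, which contains $(1,2,3)$. Put
\begin{equation}
s=\frac{h-z_1}{z_3-h},\qquad t=\frac{h-z_2}{z_3-h}.
\end{equation}
Both are positive. The vector $(z_k-h)$ is normal to the plane (\ref{plane}) and orthogonal to $(z_k)$. So $(z_k)$ lies in this plane and is the unique minimum of the potential on it. The triple is thus dynamically non-degenerate, and its mass ratios fill an open set. The relation required by Proposition 2 concerns the angle $\vartheta$ between $(2,1)_R$ and the massive right-handed state:
\begin{equation}
\tan^2\vartheta=\frac{z_2(h-z_2)}{z_1(h-z_1)}.
\end{equation}

\section{What is left?}

In \cite{sz} one choice of lift removes the mass relation, the extra scalars and the extra $U(1)$ bosons together. This is no coincidence. For any algebra, the absence of relations makes the Higgs representation irreducible. Poincar\'e duality, with (ii)--(iv), then makes it a doublet. For $M_1(\cc)\op M_2(\cc)\op M_3(\cc)$, charged weak bosons and anomaly cancellation leave a single $U(1)$.

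Poincar\'e duality cannot be omitted. Over $M_n(\cc)\op M_n(\cc)\op\cc$, take two generations of $(1,3)_L$ and $(2,3)_R$. The fluctuations of the mass matrix $1_n\ot y$ are $\varphi\ot y$ with $\varphi\in M_n(\cc)$, and for every $y\ne0$ the potential is minimal at a multiple of $\varphi=1_n$. For invertible $y$ conditions (i)--(iv) hold, and $SU(n)\times SU(n)$ is broken to its diagonal.

Our analysis is at tree level and does not cover Majorana masses. We have not classified the models that only break Abelian factors, among them the $SO(2)$ submodel of \cite{sch}. The number of colours and the numbers of quark and lepton families remain input, as section 3.5 shows they must under our hypotheses.

\end{document}
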